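\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\CP}[1]{\mathcal C^P(#1)}
\newcommand{\hA}{\hat{\mathbb A}}
\newcommand{\hI}{\hat{\mathbb I}}

\title[Lindel\"of scattered P-spaces]
{A direct construction of Lindel\"of scattered P-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'{\i}nez and Soukup found a sufficient condition and a necessary
condition for a sequence of length $\omega_2$ to be the cardinal sequence of
a locally Lindel\"of, scattered, Hausdorff P-space. We give a short,
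self-contained proof of their theorem, in which the required space is defined
explicitly from an almost disjoint family and a tree of finite sequences.
We also obtain their example of height $\omega+1$ without forcing.
\end{abstract}

\maketitle

\section{Introduction}

The {\em Cantor-Bendixson levels} of a space $X$ are defined by recursion:
$I_\alpha(X)$ consists of the isolated points of $X\setminus I_{<\alpha}(X)$,
where $I_{<\alpha}(X)=\bigcup_{\beta<\alpha}I_\beta(X)$. If the levels cover
$X$, then $X$ is {\em scattered}, and its {\em cardinal sequence} lists the
sizes of the levels that precede the first finite one. A {\em P-space} is a
space whose $G_\delta$-sets are open. Locally Lindel\"of, scattered, Hausdorff
P-spaces are called {\em LLSP spaces}, and $\CP{\delta}$ is the class of their
cardinal sequences of length $\delta$. We write $\seq{\kappa}_\delta$ for the
sequence of length $\delta$ with constant value $\kappa$.

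Juh\'asz and Weiss \cite{JW06} determined the cardinal sequences of length
$\omega_1$ of locally compact scattered spaces. Looking for an analogue,
Mart\'{\i}nez and Soukup \cite[Theorem 4.4]{MS25} obtained a sufficient
condition and a necessary condition for membership in $\CP{\omega_2}$. The
purpose of this note is to give a simpler proof of their result, which is
Theorem \ref{tm:main} below.

The difficulty lies in the sufficient condition. Its proof in \cite{MS25}
starts from an LLSP space with cardinal sequence $\seq{\omega_1}_{\omega_2}$.
That space is built in \cite[Theorem 2.1]{MS22}, following \cite{JW78}, by a
recursion with three cases, in which club sets and diagonal intersections keep
the intermediate spaces from becoming Lindel\"of. The proof then reduces to
sequences whose first term is the least one, applies a cofinality estimate for
the sizes of almost disjoint families, and attaches new points to copies of
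that space by means of the theory of cone systems.

We need none of these steps. In Section \ref{sc:constr} we define the whole
space at once. Its points are pairs $\seq{A,s}$, where $A$ belongs to an
almost disjoint family and $s$ is a finite sequence, and $\seq{A,s}$ is the
limit of points with second coordinates $s\cat a$ for $a\in A$. Points with
different second coordinates are separated by the tree of finite sequences,
and points with the same second coordinate are separated by almost
disjointness. So there is nothing to preserve from one level to the next, and
successor and limit levels are treated alike. In Section \ref{sc:main} we
deduce Theorem \ref{tm:main}, which contains \cite[Theorem 2.1]{MS22} as a
special case.

It is also shown in \cite[Theorem 5.1]{MS25} that if $2^{\omega_1}=\omega_2$,
then an $\omega_2$-closed, $\omega_3$-c.c.\ poset forces
$\seq{\omega_2}_\omega\cat\seq{\omega_3}\in\CP{\omega+1}$. In Section
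\ref{sc:omega}, which is not needed for Theorem \ref{tm:main}, we show that
this conclusion already holds in the ground model.

Attaching limit points along almost disjoint sets goes back to the
$\Psi$-spaces of \cite{Mr}, and is also the last step of the proof in
\cite{MS25}. Describing scattered spaces by well-founded trees of finite
sequences is classical. What we add is the observation that a single tree can
serve all $\omega_2$ levels, provided that they branch along almost disjoint
sets. For the necessary condition we only write out the short argument of
\cite{MS25}.

\section{LLSP spaces from almost disjoint families}\label{sc:constr}

A family of sets of size $\omega_1$ is {\em almost disjoint} if any two of its
members have countable intersection. We denote by $S^{<\omega}$ the set of
finite sequences of elements of $S$, and by $s\cat a$ the sequence $s$
followed by the term $a$.

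\begin{theorem}\label{tm:constr}
Let $\seq{S_\alpha:\alpha<\omega_2}$ be uncountable sets with
$S_\alpha\subseteq S_\beta$ for $\beta<\alpha$. Assume that an almost disjoint
family is partitioned into pieces $\mc A_\alpha$, $\alpha<\omega_2$, such that
\[
\mc A_\alpha\subseteq[S_\alpha]^{\omega_1}\quad\text{and}\quad
|\mc A_\alpha|\ge|S_\alpha|.
\]
Then $\seq{|\mc A_\alpha|:\alpha<\omega_2}\in\CP{\omega_2}$.
\end{theorem}

\begin{proof}
For each $\alpha<\omega_2$ pick one set $A_\alpha\in\mc A_\alpha$, and let
\[
X_\alpha=(\mc A_\alpha\times\{\emptyset\})\cup
(\{A_\alpha\}\times S_\alpha^{<\omega}).
\]
These sets are pairwise disjoint, and $|X_\alpha|=|\mc A_\alpha|$. Put
$X_{<\alpha}=\bigcup_{\beta<\alpha}X_\beta$ and $X=X_{<\omega_2}$.

For $\alpha>0$ and $A\in\mc A_\alpha$ fix a function $e_A:A\to\alpha$ which
takes every value $\beta<\alpha$ uncountably often. This is possible because
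$|\alpha|\le\omega_1=|A|$. If $x=\seq{A,s}\in X_\alpha$ and $a\in A$, let
\[
x_a=\seq{A_\beta,s\cat a},\quad\text{where }\beta=e_A(a).
\]
Since $S_\alpha\subseteq S_\beta$, we have $x_a\in X_\beta$.

For countable sets $C$ define $U(x,C)$ as follows, writing $U(x)$ for
$U(x,\emptyset)$. If $x\in X_0$, let $U(x,C)=\{x\}$. If
$x=\seq{A,s}\in X_\alpha$ with $\alpha>0$, let
\[
U(x,C)=\{x\}\cup\bigcup\{U(x_a):a\in A\setminus C\}.
\]
An immediate induction on $\alpha$ shows that whenever
$x=\seq{A,s}\in X_\alpha$ and $y=\seq{B,t}\in U(x,C)\setminus\{x\}$,
\begin{enumerate}[(a)]
\item $y\in X_{<\alpha}$ and $U(y)\subseteq U(x,C)$,
\item $s\cat a$ is an initial segment of $t$ for some $a\in A\setminus C$.
\end{enumerate}

Declare $G\subseteq X$ open if for each $x\in G$ there is a countable $C$ with
$U(x,C)\subseteq G$. As $U(x,\bigcup_nC_n)\subseteq\bigcap_nU(x,C_n)$, this
makes $X$ a P-space. By (a), the sets $U(x,C)$ are open, so they form a
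neighborhood base at $x$.

\begin{claim}
$X$ is Hausdorff.
\end{claim}

\begin{proof}
Let $x=\seq{A,s}$ and $y=\seq{B,t}$ be distinct, with $|s|\le|t|$. If
$s\ne t$, let $C=\ran(t)$. If $s=t$, then $A\ne B$, and we let $C=A\cap B$. In
both cases $C$ is countable. Suppose that $z=\seq{D,u}\in U(x,C)\cap U(y,C)$.
By (b), both $s$ and $t$ are initial segments of $u$. If $u=s$, then $u=t$ as
well, and (b) gives $x=z=y$, which is false. So $u$ is longer than $s$, and
$a=u(|s|)\in A\setminus C$ by (b). But if $s\ne t$, then $a=t(|s|)\in C$; and
if $s=t$, then $a\in B$ by (b), so again $a\in C$. This is a contradiction.
\end{proof}

\begin{claim}
$U(x)$ is Lindel\"of for each $x=\seq{A,s}\in X_\alpha$.
\end{claim}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being trivial. In any open
cover of $U(x)$, some member contains a set $U(x,C)$. The rest of $U(x)$ is
covered by the countably many Lindel\"of subsets $U(x_a)$, $a\in A\cap C$.
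\end{proof}

\begin{claim}
$I_\beta(X)=X_\beta$ for each $\beta<\omega_2$.
\end{claim}

\begin{proof}
By (a), the points of $X_\beta$ are isolated in $X\setminus X_{<\beta}$. If
$x=\seq{A,s}\in X_\alpha$ with $\alpha>\beta$, then every $U(x,C)$ meets
$X_\beta$, because $e_A(a)=\beta$ for some $a\in A\setminus C$. So $X_\beta$
is exactly the set of isolated points of $X\setminus X_{<\beta}$, and the
claim follows by induction.
\end{proof}

Thus $X$ is an LLSP space with the required cardinal sequence.
\end{proof}

\section{Sequences of length $\omega_2$}\label{sc:main}

The two conditions are stated in terms of the following cardinals from
\cite{MS25}.

\begin{definition}
Let $\lambda\le\kappa$ be infinite cardinals. Then $\hA(\kappa,\lambda)$ is
the least $\mu$ such that every subfamily of $[\kappa]^{\lambda}$ of size
$\mu$ has two distinct members whose intersection has size $\lambda$.
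Similarly, $\hI(\kappa,\lambda)$ is the least $\mu$ such that every subfamily
of $[\kappa]^{\le\lambda}$ of size $\mu$ has a member which is covered by
countably many of the others.
\end{definition}

\begin{theorem}[Mart\'{\i}nez and Soukup]\label{tm:main}
Let $\kappa_\alpha$ be an uncountable cardinal for each $\alpha<\omega_2$, and
put $\vec\kappa=\seq{\kappa_\alpha:\alpha<\omega_2}$.
\begin{enumerate}[(1)]
\item If $\kappa_\beta<\hA(\kappa_\alpha,\omega_1)$ whenever
$\alpha<\beta<\omega_2$, then $\vec\kappa\in\CP{\omega_2}$.
\item If $\vec\kappa\in\CP{\omega_2}$, then
$\kappa_\beta<\hI(\kappa_\alpha,\kappa_\alpha)$ whenever
$\alpha<\beta<\omega_2$.
\end{enumerate}
\end{theorem}

We use one standard fact for each part, and include their proofs for
completeness. For the second one see also \cite{Mi} and
\cite[Proposition 1.1]{MS22}.

\begin{lemma}\label{lm:ad}
There are pairwise almost disjoint sets $B_\alpha\in[\omega_1]^{\omega_1}$,
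$\alpha<\omega_2$.
\end{lemma}

\begin{proof}
Choose $g_\alpha:\omega_1\to\omega_1$ recursively, with $g_0$ arbitrary. For
$\alpha>0$ write $\alpha=\{\beta_j:j<\omega_1\}$, allowing repetitions, and
take $g_\alpha(i)\notin\{g_{\beta_j}(i):j\le i\}$. The graphs of these
functions are almost disjoint subsets of $\omega_1\times\omega_1$, a set of
size $\omega_1$.
\end{proof}

\begin{lemma}\label{lm:base}
In an LLSP space, Lindel\"of subsets are closed, and the clopen Lindel\"of
sets form a base.
\end{lemma}

\begin{proof}
If $K$ is Lindel\"of and $x\notin K$, cover $K$ by countably many open sets
whose closures miss $x$. In a P-space the closure of their union $G$ also
misses $x$. In particular, $K$ is closed. Now let $V\ni x$ be open, let $N$ be
a Lindel\"of neighborhood of $x$, and take $K=N\setminus V$. Then
$N_0=N\setminus G$ is a Lindel\"of neighborhood of $x$ inside $V$. Repeating
this, we get Lindel\"of neighborhoods $N_{k+1}\subseteq\operatorname{int}N_k$
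of $x$, and $\bigcap_{k<\omega}N_k$ is clopen and Lindel\"of.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(1)]
Let $\mu_\alpha=\min\{\kappa_\beta:\beta\le\alpha\}$ and
$S_\alpha=\omega_1\times\mu_\alpha$. There is an almost disjoint family
$\mc F_\alpha\subseteq[\mu_\alpha]^{\omega_1}$ of size $\kappa_\alpha$.
Indeed, if $\mu_\alpha=\kappa_\alpha$, a partition will do, and otherwise
$\mu_\alpha=\kappa_\beta$ for some $\beta<\alpha$ and the hypothesis applies.

Take the sets $B_\alpha$ from Lemma \ref{lm:ad}. For $F\in\mc F_\alpha$ let
$A_{\alpha,F}\subseteq S_\alpha$ be the graph of a bijection from $B_\alpha$
onto $F$. Then
\[
|A_{\alpha,F}\cap A_{\beta,F'}|\le\min\{|B_\alpha\cap B_\beta|,\,|F\cap F'|\},
\]
which is countable unless $\alpha=\beta$ and $F=F'$. Since the sets $S_\alpha$
decrease and $|S_\alpha|=\mu_\alpha\le\kappa_\alpha$, Theorem \ref{tm:constr}
applies to the families $\mc A_\alpha=\{A_{\alpha,F}:F\in\mc F_\alpha\}$, and
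gives $\vec\kappa\in\CP{\omega_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(2)]
Let $X$ witness $\vec\kappa\in\CP{\omega_2}$, and fix $\alpha<\beta<\omega_2$.
By Lemma \ref{lm:base}, for each $x\in I_\beta(X)$ there is a clopen set $V_x$
with $V_x\cap I_\beta(X)=\{x\}$. If $J\subseteq I_\beta(X)\setminus\{x\}$ is
countable, then $V_x\setminus\bigcup_{y\in J}V_y$ is a neighborhood of $x$. It
meets $I_\alpha(X)$, because $I_\alpha(X)$ is dense in
$X\setminus I_{<\alpha}(X)$. Hence the sets $V_x\cap I_\alpha(X)$ are
$\kappa_\beta$ distinct subsets of a set of size $\kappa_\alpha$, and none is
covered by countably many of the others. The last property passes to
subfamilies, so $\kappa_\beta<\hI(\kappa_\alpha,\kappa_\alpha)$.
\end{proof}

\section{A space of height $\omega+1$ without forcing}\label{sc:omega}

\begin{theorem}\label{tm:omega}
$\seq{2^{\omega_1}}_\omega\cat\seq{\lambda}\in\CP{\omega+1}$ for every
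infinite cardinal $\lambda\le2^{\omega_2}$.
\end{theorem}

If $2^{\omega_1}=\omega_2$, then the case $\lambda=\omega_3$ shows that the
trivial poset witnesses \cite[Theorem 5.1]{MS25}. The proof imitates the
classical almost disjoint family formed by the branches of a binary tree.

We use freely that $I_\alpha(G)=G\cap I_\alpha(X)$ if $G$ is open in $X$. The
union of a chain of LLSP spaces, each open in the later ones, is given the
topology in which all of them are open subspaces; it is again an LLSP space.
For an LLSP space $Z$, let $Z^*=Z\cup\{\infty\}$, where $Z$ is an open
subspace and the open neighborhoods of $\infty$ are the complements of the
Lindel\"of subsets of $Z$ (compare \cite[Section 3]{MS22}). By Lemma
\ref{lm:base}, $Z^*$ is a Lindel\"of LLSP space.

Call an LLSP space $Y$ {\em small} if $|Y|\le\omega_1$ and
$I_\omega(Y)=\emptyset$. The grouping by height in the next lemma comes from
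the amalgamation argument in \cite[Section 5]{MS25}.

\begin{lemma}\label{lm:small}
Every small space $Y$ is an open subspace of a small Lindel\"of space $Y^+$.
\end{lemma}

\begin{proof}
Cover $Y$ by clopen sets $V_i\subseteq I_{<n_i}(Y)$, where $i<\omega_1$ and
$n_i<\omega$. Replacing $V_i$ by the clopen set
$V_i\setminus\bigcup_{j<i}V_j$, we may assume that they are pairwise disjoint.
Then $Y$ is the topological sum of the spaces $Z_n=\bigcup\{V_i:n_i=n\}$,
$n<\omega$. Each $Z_n^*$ has at most $n+1$ non-empty levels, so
$Y^+=\bigoplus_{n<\omega}Z_n^*$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:omega}]
By Theorem \ref{tm:main}(1) there is an LLSP space with cardinal sequence
$\seq{\omega_1}_{\omega_2}$. Let $L$ be the union of its first $\omega$
levels. Using a new copy of $L$ at each step, define small Lindel\"of spaces
\[
M_\xi=\Big(L\oplus\bigcup_{\eta<\xi}M_\eta\Big)^+\qquad(\xi<\omega_2).
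\]
Let $M=\bigcup_{\xi<\omega_2}M_\xi$. Each $M_\xi$ is clopen in $M^*$ by Lemma
\ref{lm:base}. Every Lindel\"of subset of $M$ lies in some $M_\xi$, and
$M\setminus M_\xi$ meets $I_n(M)$ for all $n<\omega$. Hence
$I_\omega(M^*)=\{\infty\}$.

Put $r(y)=\min\{\xi:y\in M_\xi\}$ for $y\in M$, and $r(\infty)=\omega_2$. For
each $f:\omega_2\to2$ consider the following copy of $M^*$:
\[
N_f=\{\seq{y,f\restriction r(y)}:y\in M^*\}.
\]
If $f$ and $g$ first differ at $\xi$, then $N_f\cap N_g$ is the copy of the
clopen set $M_\xi$, both in $N_f$ and in $N_g$. Let $X=\bigcup_fN_f$, and
declare a set open if its trace on every $N_f$ is open. Then each $N_f$ is a
clopen subspace of $X$ homeomorphic to $M^*$, so $X$ is an LLSP space, and
\[
I_\alpha(X)=\{\seq{y,t}:y\in I_\alpha(M^*),\ t:r(y)\to2\}.
\]
Thus $|I_\omega(X)|=2^{\omega_2}$. For $n<\omega$ we have
$|I_n(X)|=2^{\omega_1}$, because $|M|=\omega_2$ and some $y\in I_n(M)$ has
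$r(y)\ge\omega_1$. Deleting all but $\lambda$ points of $I_\omega(X)$ leaves
an open subspace with the required cardinal sequence.
\end{proof}

\end{document}
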